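\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{summary}[theorem]{Summary}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\tor{{\rm toric}}
\def\ntor{{\rm nontoric}}

\title[Counting log del Pezzo surfaces with torus action]
{Counting log del Pezzo surfaces \\ with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $1/k$-log canonical del Pezzo surfaces with a non-trivial torus action for arbitrary $k$. Their Picard numbers are precisely $1,\ldots,4k$. From Picard number $37k/12+O(1)$ on, we list all families and count them by a partition formula. The constant $37/12$ is optimal: below it, the number of families grows exponentially in $k$, at a well-defined rate.
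\end{abstract}

\maketitle

\section{Introduction}

A \emph{log del Pezzo surface} is a normal projective surface with log terminal singularities and ample anticanonical divisor. It is \emph{$\varepsilon$-log canonical} if no discrepancy is smaller than $\varepsilon-1$. For fixed $\varepsilon>0$, these surfaces are bounded by a theorem of Alexeev~\cite{Al}. H\"attig, Hausen and Springer~\cite{HHS} gave an algorithm that lists those with a torus action for $\varepsilon=1/k$, and ran it for $k\le 3$. Their main theorem counts $129\,904$ families for $k=3$ and sorts them by Picard number, which runs from $1$ to $12$. Bohnert and Springer~\cite{BoSp} continued the toric part up to $k=6$.

In this article we describe the corresponding table for arbitrary $k$. The ground field $\KK$ is algebraically closed of characteristic zero, and families are understood as in~\cite{HHS}; see Summary~\ref{sum:data}. Write $\nu(\alpha,\rho)$ for the number of families of $1/\alpha$-log canonical del Pezzo $\KK^*$-surfaces of Picard number $\rho$, toric ones included, and $\nu(\alpha)$ for the sum over all $\rho$. The letter $k$ always denotes a positive integer. Our first result tells which columns the table has.

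\begin{theorem}
\label{thm:max}
For every $k$, the Picard numbers of the $1/k$-log canonical del Pezzo $\KK^*$-surfaces are precisely $1,\ldots,4k$. For $k\ge2$, there is exactly one family of Picard number $4k$.
\end{theorem}

For $k\le3$, this can be read off from the tables of~\cite[Sec.~12]{HHS}, and the extremal family is that of~\cite[Ex.~12.11]{HHS}. We prove all cases $k\ge4$, without computer assistance. The second result gives the exact entries in the upper range of the table.

\begin{theorem}
\label{thm:top}
Define integers $c_j$ by $c_j=0$ for $j<0$ and
\[
\sum_{j\ge0}c_jT^j \ = \ \frac{1}{(1-T)(1-T^2)}\prod_{i\ge1}\frac1{1-T^i}.
\]
There is an absolute constant $\rho_0$ such that for all real $\alpha\ge1$ we have
\[
\nu(\alpha,\rho) \ = \ c_{2\lfloor2\alpha\rfloor-\rho}
\qquad\text{whenever}\qquad
\rho \ \ge \ \frac{37}{12}\,\alpha+\rho_0 .
\]
All these families are non-toric and occur in Example~\ref{ex:flat}. In particular, for large $k$, the table ends as follows:
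\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|c}
$4k-\rho$ & $10$ & $9$ & $8$ & $7$ & $6$ & $5$ & $4$ & $3$ & $2$ & $1$ & $0$
\\ \hline
$\nu(k,\rho)$ & $253$ & $170$ & $114$ & $73$ & $47$ & $28$ & $17$ & $9$ & $5$ & $2$ & $1$
\end{tabular}
\end{center}
\end{theorem}

The entries in this range are of size $\exp O(\sqrt k)$. The third result treats the rest of the table and shows that $37/12$ cannot be replaced by any smaller number.

\begin{theorem}
\label{thm:growth}
There is a concave function $H\colon(0,\frac{37}{12})\to\RR_{>0}$ such that
\[
\log\nu(k,\rho) \ = \ H(x)\,k+o(k)
\qquad\text{for}\quad k\to\infty,\quad \rho/k\to x\in(0,\tfrac{37}{12}).
\]
Moreover, $\nu(k)^{1/k}$, $\nu_\tor(k)^{1/k}$ and $\nu_\ntor(k)^{1/k}$ converge to one and the same real number $\gamma>1$.
\end{theorem}

We obtain $H$ and $\gamma$ as limits and have no closed formula for them. Nor have we tried to make $\rho_0$ small. As a by-product of the proofs, we see that the toric row fills only half of the table.

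\begin{corollary}
\label{cor:toric}
The maximal Picard number of a toric $1/k$-log canonical del Pezzo surface is $2k+o(k)$. It is bounded above by $2k+O(1)$.
\end{corollary}

Without a torus action, Alexeev and Mori~\cite{AlMo} bound the Picard number of the minimal resolution by $O(k^5)$, and Bie~\cite{Bi} by $O(k^3)$ over the complex numbers. In~\cite[Prop.~9.18]{HHS}, the number of arms of the $\KK^*$-action is bounded by $4k$. However, a single arm can consist of about $2k$ curves, and the main task is to weigh such long arms against short ones. On the combinatorial side, the closest work is that of Bliznyakov and Kondratyev~\cite{BlKo1,BlKo2}, who show that a convex lattice polygon missing $k\ZZ^2$ has at most $2k+2$ vertices.

We outline the proofs. As in~\cite{HHS}, we work with the anticanonical complex of~\cite{BeHaHuNi}. It consists of one polygon for each arm, and the widths of these polygons add up to at most $4k$. Every vertex bends the boundary of its polygon and so uses up width. Section~\ref{sec:chains} quantifies this. The constant $37/12$ originates there from a parity obstruction: no vertex lies in $2\ZZ^2$. Sections~\ref{sec:max} and~\ref{sec:top} prove Theorems~\ref{thm:max} and~\ref{thm:top}. Section~\ref{sec:constr} shows that the odd primes give no further obstruction. Section~\ref{sec:growth} derives Theorem~\ref{thm:growth} by a variant of the familiar concatenation argument for growth constants. Counting convex chains through their sets of edges, as we do there, is a classical device; see~\cite{BaPa}, and~\cite{Bu} for the related problem of unbalanced vector partitions.

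\tableofcontents

\section{A reminder on log del Pezzo $\KK^*$-surfaces}

We recall the description of our surfaces from~\cite{HHS}, phrased in terms of plane polygons, and derive the basic inequality for the Picard number. The coordinates on $\RR^2$ are $(l,d)$, and $l$ is the \emph{level}. A \emph{shear} is a map $(l,d)\mapsto(l,d+cl)$ with $c\in\ZZ$. The \emph{reflection} is $(l,d)\mapsto(l,-d)$.

\begin{definition}
Let $a,b>0$. An \emph{arm over $[-b,a]$} is a convex polygon $Q$ whose vertices, in clockwise order, are $(0,a),v_1,\ldots,v_n,(0,-b)$, where $n\ge1$ and the \emph{outer vertices} $v_j=(l_j,d_j)$ are primitive lattice vectors with $l_j\ge1$. Its \emph{height} is $h:=\max l_j$. We call $Q$ \emph{$k$-hollow} if $a,b\le k$ and $Q^\circ\cap k\ZZ^2=\emptyset$.

Let $g^+,g^-\colon[0,h]\to\RR$ describe the upper and lower boundary of $Q$, let $\sigma^\pm$ be the slope of $g^\pm$ on $[0,1]$ and put $W:=g^+-g^-$. We set
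\[
D:=a+b,\qquad w:=W(1),\qquad \tau:=w-D=\sigma^+-\sigma^-,\qquad \chi:=n-1-\tau .
\]
\end{definition}

Since $W$ is concave, the \emph{width} $w$ satisfies
\begin{equation}
\label{eq:concave}
w \ \ge \ D\Bigl(1-\frac1h\Bigr)+\frac{W(h)}h,
\qquad\text{in particular}\qquad \tau\ \ge\ -\frac Dh .
\end{equation}
An arm of height one is either \emph{trivial}, that is $n=1$ and $w=0$, or it has $n=2$ and $w\in\ZZ_{\ge1}$. In both cases $\chi\le D$.

\begin{summary}
\label{sum:data}
See \cite[5.2, 5.3, 6.5, 6.7, 7.2, 8.11, 9.4, 9.5, 9.17]{HHS}. Every log del Pezzo $\KK^*$-surface is of the form $X=X(A,P)$. The matrix $A$ holds the continuous parameters. The matrix $P$ amounts to sequences of primitive vectors
\[
v_{ij}=(l_{ij},d_{ij}),\qquad l_{ij}\ge1,\qquad i=0,\ldots,r,\quad j=1,\ldots,n_i,
\]
where $r\ge1$ and $d_{ij}/l_{ij}$ strictly decreases in $j$, together with $m\in\{0,1,2\}$ of the two vectors $v^\pm=(0,\pm1)$. Put
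\[
m^+:=\sum_i\frac{d_{i1}}{l_{i1}},\qquad \ell^+:=2-\sum_i\Bigl(1-\frac1{l_{i1}}\Bigr),
\]
and define $m^-,\ell^-$ in the same way by means of the $v_{in_i}$.
\begin{enumerate}
\item If $v^+$ is present, require $m^+<\ell^+$ and set $a:=1$. Otherwise, require $m^+,\ell^+>0$ and set $a:=m^+/\ell^+$. Define $b$ likewise from $v^-$, $-m^-$, $\ell^-$. Then $X$ is a log del Pezzo surface if and only if these requirements are met and, for each $i$, the $v_{ij}$ are the outer vertices of an arm $Q_i$ over $[-b,a]$. The $Q_i$ form the anticanonical complex of $X$.
\item We have $\rho(X)=m+\sum(n_i-1)$, and $X$ is $1/k$-log canonical if and only if all $Q_i$ are $k$-hollow.
\item The surface is toric if and only if at most two arms are non-trivial. Toric families are isomorphy classes. They correspond to unimodular classes of \emph{LDP-polygons}, that is, convex polygons with primitive vertices and the origin in their interior. Every rational line through the origin cuts such a polygon into the two arms of a presentation with $r=1$.
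\item If $X$ is non-toric, then $m\le1$, and we can and will assume that $r\ge2$ and no arm is trivial. Non-toric families correspond to such data up to renumbering the arms, reflecting all data, and shearing the arms by integers $c_0,\ldots,c_r$ of sum zero.
\end{enumerate}
\end{summary}

The invariants of $Q_i$ are denoted by $h_i,w_i,\chi_i$ and so on. The last inequality below says that the heights form a platonic tuple; compare~\cite{ArBrHaWr}.

\begin{proposition}
\label{prop:budget}
For a log del Pezzo $\KK^*$-surface $X$, we have $\sum g_i^+(1)\le2a$ and $\sum g_i^-(1)\ge-2b$, with equality precisely when $v^+$, respectively $v^-$, is absent. Moreover,
\[
\sum w_i\le2D,\qquad \rho(X)\le m+2D+\sum(\chi_i-D),\qquad \sum\Bigl(1-\frac1{h_i}\Bigr)<2 .
\]
\end{proposition}

\begin{proof}
From $g_i^+(1)=d_{i1}/l_{i1}+a(1-1/l_{i1})$ we get $\sum g_i^+(1)=2a+m^+-a\ell^+$. This proves the claim on $g_i^+$, and the one on $g_i^-$ follows by reflection. Subtracting gives $\sum w_i\le 2D$, and $n_i-1=w_i+\chi_i-D$ gives the bound on $\rho(X)$. By~\eqref{eq:concave}, the last sum is at most~$2$. In case of equality, $m=0$ and each $W_i$ is affine with $W_i(h_i)=0$. Then all $n_i$ equal one and $\rho(X)=0$, which is absurd.
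\end{proof}

\begin{corollary}
\label{cor:types}
After renumbering the arms, a non-toric log del Pezzo $\KK^*$-surface is of one of the following types:
\begin{itemize}
\item[(A)] $\tau_1\le-1/2$, and $h_i=1$ for $i\ge2$,
\item[(D)] $h_0\ge h_1=h_2=2$, and $h_i=1$ for $i\ge3$,
\item[(E)] $h_0\in\{3,4,5\}$, $h_1=3$, $h_2=2$, and $h_i=1$ for $i\ge3$.
\end{itemize}
\end{corollary}

\begin{proof}
The conditions on the heights list the platonic tuples. If $h_i=1$ for $i\ge2$, then $w_0+w_1\le2D-1$, and we arrange $w_1\le w_0$.
\end{proof}

\begin{example}
\label{ex:flat}
Take integers $t^+,t^-\ge1$ and a partition $t^++t^-=w_0+\ldots+w_r$ with $r\ge1$. Let $m=0$, let the outer vertices of $Q_0$ be $(1,w_0-t^-),(1,-t^-)$ and those of $Q_i$ be $(1,w_i),(1,0)$ for $i\ge1$. This gives a log del Pezzo surface with
\[
a=t^+/2,\qquad b=t^-/2,\qquad \rho=r+1 .
\]
We call it \emph{flat}. Its possible singularities are of the types $\frac1{t^\pm}(1,1)$ and $A_{w_i-1}$. So, for $\alpha\ge1$, it is $1/\alpha$-log canonical if and only if $t^\pm\le2\alpha$. By Summary~\ref{sum:data}, the non-toric families with $m=0$ and all heights equal to one are exactly the flat ones with $r\ge2$. They are classified by the partition and the unordered pair $t^+,t^-$.
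\end{example}

\section{Convex lattice chains}
\label{sec:chains}

In this section we bound the number of points of a convex chain in terms of its bending. The outcome is a series of estimates for $\chi$ that do not use hollowness.

\begin{definition}
A \emph{chain} $C$ is a possibly empty sequence of lattice points $(l_j,d_j)$ with $l_1<\ldots<l_s$ whose \emph{edges}, the differences of consecutive points, have slopes $\mu_1<\ldots<\mu_{s-1}$. It is \emph{primitive} if all its points are. The \emph{length} of an edge is its first coordinate and the length of $C$ is $l_s-l_1$. The \emph{jumps} are $\kappa_j:=\mu_j-\mu_{j-1}$ for $1<j<s$. For $L\ge l_s$ we set
\[
\beta_L(C):=\sum_j\kappa_j(L-l_j),\qquad
\beta(C):=\beta_{l_s}(C)=d_s-d_1-\mu_1(l_s-l_1),
\]
both being zero for $s\le2$.
\end{definition}

If $C$ lies on the graph of a convex piecewise affine function $g$ on $[0,L]$, then
\begin{equation}
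\label{eq:bend}
\beta(C)\ \le\ g(L)-g(0)-g'(0)L .
\end{equation}
In particular, removing points from a chain does not increase $\beta$. The count of edges of length one in the next proof is also used in~\cite[Sec.~3]{BlKo1}.

\begin{lemma}
\label{lem:chain}
A chain with levels in $[1,L]$ satisfies $|C|\le\frac23(L+1)+\beta(C)/L$.
\end{lemma}

\begin{proof}
For $L\le2$, use $|C|\le L$. Let $L\ge3$ and let $u$ edges have length one. Their slopes are distinct integers, so $\beta(C)\ge u(u-1)/2$. As $2(|C|-1)\le L-1+u$, we get
\[
|C|-\frac{\beta(C)}L\ \le\ \frac{L+1}2+\frac{u(L+1-u)}{2L}\ \le\ \frac{L+1}2+\frac{(L+1)^2}{8L}\ \le\ \frac23(L+1).
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:chain}
A primitive chain with positive levels and last level $L$ satisfies
\[
|C|\ \le\ \frac{13}{24}L+\frac{\beta(C)}L+12 .
\]
\end{proposition}

\begin{lemma}
\label{lem:parity}
Let $C$ be a primitive chain of length $L$ whose jumps add up to $K$. Then $|C|\le FL+yK+3$ holds for each of the pairs
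\[
(y,F)\ =\ \bigl(1,\tfrac13\bigr),\quad\bigl(\tfrac34,\tfrac38\bigr),\quad\bigl(\tfrac14,\tfrac58\bigr),\quad(0,1).
\]
\end{lemma}

\begin{proof}
The last case is clear. Call edges of length one \emph{short}. A \emph{block} runs from a short edge up to, but not including, the next short edge. If the slopes of these two differ by $\Delta\in\ZZ_{\ge1}$, then the \emph{value} of the block is $V:=\sum(1-Fq)-y\Delta$, where $q$ runs through the lengths of its edges. At most $2\Delta-1$ of these lengths equal two. We claim that the values of all blocks add up to at most $1/8$.

As $C$ misses $2\ZZ^2$, none of the following sequences of consecutive edges occurs, even up to shears, because its partial sums, starting with zero, cover $\ZZ^2/2\ZZ^2$:
\[
\begin{array}{llll}
\text{(a)} & (1,0),(1,1),(1,2),\qquad & \text{(b)} & (1,0),(2,1),(1,1),(2,3),\\
\text{(c)} & (1,0),(2,1),(3,2), & \text{(d)} & (1,0),(3,1),(2,1),(1,1).
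\end{array}
\]
We shear each block so that it starts with $(1,0)$.

For $y=1$, we have $3V\le1-\Delta\le0$.

For $y=1/4$, we have $8V=1$ if $\Delta=1$ and the block has a single edge, and $8V\le-1$ otherwise. By~(a), no two blocks of positive value are adjacent.

For $y=3/4$, the integer $8V$ is at most $3-2\Delta$. For $\Delta=1$ it equals $-1+\sum_{q\ge2}(8-3q)$. So $V\ge0$ forces $\Delta=1$ and the edges after $(1,0)$ to be $(2,1)$, or $(2,1),(3,2)$, or $(3,1),(2,1)$. The last two options are excluded by~(c) and~(d). The first gives $8V=1$, and by~(b) it does not occur twice in a row. This proves the claim.

The last short edge has $1-Fq\le2/3$. The remaining edges form at most two runs without short edges. If the slopes of such a run span an interval of length $\Delta$, then at most $2\Delta+1$ of its edges have length two, so $\sum(1-Fq)-y\Delta\le1/3$. Altogether, $|C|-1-FL-yK\le\frac18+\frac23+\frac23<2$.
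\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Choose three points uniformly at random, one from each of $[0,L/4]$, $[L/4,3L/4]$ and $[3L/4,L]$. They cut $[0,L]$ into four intervals of expected lengths $L/8$, $3L/8$, $3L/8$, $L/8$. Let $y(l)$ take the values $1,\frac34,\frac14,0$ on these. The expectation of $y(l)$ is $1-l/L$. Apply Lemma~\ref{lem:parity} to the four parts of $C$, add up and take expectations:
\[
|C|\ \le\ \Bigl(\frac13\cdot\frac18+\frac38\cdot\frac38+\frac58\cdot\frac38+\frac18\Bigr)L+\sum_j\kappa_j\Bigl(1-\frac{l_j}L\Bigr)+12 .
\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:arm}
Every arm has the following properties.
\begin{enumerate}
\item[(i)] $\chi\le\frac{4h+1}3+\frac{D-1}h$.
\item[(ii)] $\chi\le\frac{13}{12}h+\frac Dh+23$.
\item[(iii)] If $h=2$, then $\chi\le2+D/2$.
\item[(iv)] If $\tau\le-1/2$, then $\chi<D+2$.
\end{enumerate}
\end{corollary}

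\begin{proof}
The outer vertices on the graph of $g^-$ and the reflections of those on the graph of $g^+$ form primitive chains $C^\mp$ with last level $h$. By~\eqref{eq:bend},
\[
\beta(C^+)+\beta(C^-)+W(h)\ \le\ D+\tau h .
\]
Either $W(h)\ge1$ and $n=|C^+|+|C^-|$, or $W(h)=0$ and $n$ is smaller by one. In both cases
\[
\chi\ \le\ \sum_\pm\Bigl(|C^\pm|-\frac{\beta(C^\pm)}h\Bigr)-1+\frac{D-1}h .
\]
Now Lemma~\ref{lem:chain} and Proposition~\ref{prop:chain} give (i) and~(ii). Assertion~(iii) follows from~\eqref{eq:concave}, since $n\le4$, and $n=4$ forces $W(2)\ge2$ by primitivity.

For (iv), consider the linear form $\psi(l,d):=\frac12(\sigma^++\sigma^-)l-d$. The $n-1$ distinct vectors $(q,c)=v_{j+1}-v_j$ satisfy $\psi(q,c)>|q|/4$. Indeed, $c/q<\sigma^+$ if $q>0$, $c/q>\sigma^-$ if $q<0$, and $c\le-1$ if $q=0$. Their values add up to
\[
\psi(v_n)-\psi(v_1)\ =\ D+\tau\,\frac{l_1+l_n}2\ \le\ D+\tau .
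\]
A value below one requires $1\le|q|\le3$ and occurs at most once for each $q$. If it occurs for both $q$ and $-q$, then the two values add up to one, which is impossible for $|q|\ge2$. Hence $\sum(1-\psi(q,c))\le1+\frac12+\frac14$, and $n-1<D+\tau+2$.
\end{proof}

For a $1/k$-log canonical surface, Proposition~\ref{prop:budget} and parts (i), (iii) now yield
\begin{equation}
\label{eq:rho}
\rho(X)\ \le\
\begin{cases}
m+\chi_0+\chi_1, & \text{for $r=1$ and for type (A)},\\
m+\chi_0+4, & \text{for type (D)},\\
\frac{85}6+\frac k3, & \text{for type (E)}.
\end{cases}
\end{equation}
The last line comes from $\rho(X)\le1+\frac43\sum h_i+(D-1)(\sum1/h_i-1)$, with sums over $i=0,1,2$, where $\sum h_i\le10$ and $1<\sum1/h_i\le7/6$.

\section{The maximal Picard number}
\label{sec:max}

Here we prove Theorem~\ref{thm:max}. What is still missing is a bound on $\chi$ for arms of height greater than $k$. Throughout the section, $k\ge4$. For a $k$-hollow arm $Q$ and a primitive vector $e$ of positive level, set
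\[
\lambda(e):=\max\{t;\ te\in Q\}\ \le\ k,\qquad
\lambda^*(e):=\min(\lfloor\lambda(e)\rfloor,\,k-1).
\]
Moreover, put $\delta:=1$ if $a=1$ or $b=1$, and $\delta:=0$ otherwise.

\begin{proposition}
\label{prop:hollow}
A $k$-hollow arm of height $h\ge2$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\chi<2k-\delta/2$,
\item[(ii)] $\chi<4k-4-\lfloor a\rfloor-\lfloor b\rfloor$, and $\lambda(e)>a$ for some $e$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:cone}
Let $Q$ be a $k$-hollow arm and $e,e'$ a lattice basis of vectors of positive level. Let $N(e,e')$ be the number of outer vertices in the open cone spanned by $e,e'$. Then
\[
\Phi(e,e')\ :=\ N(e,e')+\lambda^*(e)+\lambda^*(e')\ \le\ 4k-4 .
\]
\end{lemma}

\begin{proof}
Write points as $xe+ye'$. In this proof, ``vertex'' means outer vertex in the open cone. We use induction on the maximum of $x+y$ over the vertices.

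Each value of $y$ is taken by at most two vertices. A value $y\le\lambda(e')$ is taken at most once, since then $ye'\in Q$. So, if all vertices have $y\le k$, then $N(e,e')\le2k-\lfloor\lambda(e')\rfloor$ and $\Phi(e,e')\le3k-1\le4k-4$. The same holds with $x$ in place of~$y$.

Thus assume that there are vertices $u$ with $y(u)>k$ and $u'$ with $x(u')>k$. Neither lies on the ray through $f:=e+e'$. Let $\Gamma_1$ be the boundary arc of $Q$ in the cone from $\lambda(e)e$ to $\lambda(f)f$, and $\Gamma_2$ the one from $\lambda(f)f$ to $\lambda(e')e'$. By convexity, $y$ increases strictly along $\Gamma_1\cup\Gamma_2$ until it reaches its maximum, and decreases strictly once it has left it.

If $u\in\Gamma_2$ and $u'\in\Gamma_1$, then $y$ is strictly monotone on $\Gamma_1$ and $x$ is so on $\Gamma_2$. As $kf$ is not primitive, each arc carries at most $k-1$ vertices, and we are done.

Otherwise, by symmetry, $u\in\Gamma_1$. Then $y$ decreases strictly on $\Gamma_2$ from $\lambda(f)$ to $\lambda(e')$. So $\Gamma_2$ carries at most $\lambda^*(f)-\lambda^*(e')$ vertices, and $\Phi(e,e')\le\Phi(e,f)$. The coordinate sum with respect to $e,f$ is $x$, so the induction hypothesis applies.
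\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hollow}]
Let first $h\le k$. The bound in Corollary~\ref{cor:arm}~(i), with $D$ replaced by $2k$, is convex in $h$. Its values at $h=2$ and $h=k$ are $k+\frac52$ and $\frac{4k+7}3-\frac1k$. Both are smaller than $2k-\frac12$.

Now let $h>k$. By hollowness, a shear achieves $0\le g^-(k)<g^+(k)\le k$. Put
\[
e:=(1,0),\quad e':=(1,1),\quad x:=l-d,\quad y:=d,\quad \lambda:=\lambda(e),\quad\lambda':=\lambda(e').
\]
The map $(l,d)\mapsto(l,l-d)$ preserves this setting and swaps $x,b,\lambda$ with $y,a,\lambda'$. By convexity and primitivity, every outer vertex of level at least $k$ has $x,y>0$. Let $n^-$, $N$, $n^+$ count the outer vertices with $y\le0$, with $x,y>0$ and with $x\le0$, respectively. Then $N\ge1$ and
\[
\chi\ =\ S^-+S^++N-2,\qquad S^-:=n^-+\sigma^-,\qquad S^+:=n^++1-\sigma^+ .
\]
The outer vertices with $y\le0$ form a chain $C$ on the graph of $g^-$, with levels at most $\min(\lambda,k-1)$, and we have $g^-(\lambda)=0$. Let $\bar x,\bar y$ be the maxima of $x,y$ on the $N$ middle vertices. We prove two estimates for $S^-$; their analogues hold for $S^+$.

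\emph{We have $S^-<\frac23k+1$, and $S^-<\frac23k$ if $b=1$.} From $g^-(k)<k$ we get $\sigma^-<1+b/k$, which settles $n^-\le1$. Otherwise, the last point $(L,d)$ of $C$ has $2\le L\le k-1$, and $d\le-1$ by primitivity. As $d>-b+\sigma^-L+\beta(C)$, Lemma~\ref{lem:chain} gives
\[
S^-\ <\ \frac23(L+1)+\frac{b-1}L .
\]
The estimate follows, using $(k-1)/L\le1+(k-1-L)/2$.

\emph{If $\bar x\ge\lambda$, then $S^-\le\frac{k+4}3$.} Here the slope of $g^-$ immediately to the right of $\lambda$ is at most one. So $\sigma^-\le1$, which settles $n^-=0$, and the edges of $C$ have slopes in the open interval $(\sigma^-,1)$. For an edge of length $q$, the number $3-q$ is at most $2$ if the slope is integral, at most $1$ if it lies in $\frac12+\ZZ$, and at most $0$ otherwise. Hence $\sum(3-q)\le3(1-\sigma^-)$. Together with $\sum q\le k-2$, this gives $3S^-\le k+4$.

\emph{Case 1: $\bar x<\lambda$ and $\bar y<\lambda'$.} Counter-clockwise along the middle vertices, $x$ decreases and $y$ increases strictly, both within $[1,k-1]$. Each step has $|\Delta x|+|\Delta y|\ge3$, except for at most one step with $|\Delta x|=|\Delta y|=1$. Thus $3(N-1)-1\le2(k-2)$, that is, $N\le\frac23k$. We obtain $\chi<2k-\delta$.

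\emph{Case 2: $\bar x\ge\lambda$ and $\bar y\le\lambda'$, or the symmetric situation.} As in the proof of Lemma~\ref{lem:cone}, the middle vertices have distinct values of $y$. If $N\le k-1$, then $\chi<2k-\frac23$. Otherwise $N=\bar y=\lambda'=k$. Then the second estimate applies to $S^+$ as well, and $\chi\le\frac{5k+2}3\le2k-\frac23$.

\emph{Case 3: $\bar x>\lambda$ and $\bar y>\lambda'$.} All slopes of $g^-$ on $[0,\lambda]$ are smaller than one. So $x$ increases strictly from $b$ to $\lambda$ along this part of the boundary. As $ke$ is not primitive, $n^-\le\lambda^*(e)-\lfloor b\rfloor$. Symmetrically, $\sigma^+>0$, $a<\lambda'$ and $n^+\le\lambda^*(e')-\lfloor a\rfloor$. Thus $\chi<n\le\Phi(e,e')-\lfloor a\rfloor-\lfloor b\rfloor$, and Lemma~\ref{lem:cone} gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The cases $k\le3$ are in~\cite[Sec.~12]{HHS}, so let $k\ge4$. The projective plane and the flat surfaces realize $\rho=1,\ldots,4k$. A flat $1/k$-log canonical surface has $\rho\le t^++t^-\le4k$, with equality only for $t^\pm=2k$ and $w_0=\ldots=w_r=1$. It remains to show $\rho(X)<4k$ for all other $X$.

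Let $X$ be toric. Choose a primitive vector $u$ that maximizes the largest $t$ with $tu$ in the LDP-polygon, and take coordinates with $u=(0,1)$. Then $\lambda(e)\le a$ for all $e$ in both arms, so~\ref{prop:hollow}~(ii) does not occur. If $m=2$, then $a=1$, so $X$ is canonical and $\rho(X)\le4$. If both arms have height one, then $\rho(X)\le4$ as well. Otherwise, note that $m\le\delta$ and that an arm of height one has $\chi\le D\le2k-\delta/2$. So~\eqref{eq:rho} and~\ref{prop:hollow}~(i) give $\rho(X)<4k$.

Let $X$ be non-toric and not flat. Again $m\le\delta$. If all heights equal one, then $m=1$ and $\rho(X)\le1+2D\le2k+3$. For types (D) and~(E), the claim follows at once from~\eqref{eq:rho} and Proposition~\ref{prop:hollow}. We are left with type~(A), where not both of $h_0,h_1$ equal one. Observe that~\ref{prop:hollow}~(ii) implies
\[
\chi\ <\ 4k-2-\delta-D ,
\]
while $\chi_1<D+2$ by Corollary~\ref{cor:arm}~(iv). If $Q_0$ satisfies~\ref{prop:hollow}~(ii), then adding up gives $\rho(X)<4k$. If $Q_1$ satisfies~\ref{prop:hollow}~(ii), then averaging the two bounds shows that it also satisfies~\ref{prop:hollow}~(i). In the remaining situation, both $\chi_0,\chi_1$ are thus at most $2k-\delta/2$, one of them strictly, and $\rho(X)<4k$.
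\end{proof}

\section{Classifying the surfaces of large Picard number}
\label{sec:top}

We show that only flat surfaces survive beyond $37k/12+O(1)$ and deduce Theorem~\ref{thm:top}. The following known facts enter here and in Section~\ref{sec:growth}.

\begin{summary}
\label{sum:classical}
A plane convex body without interior lattice points has lattice width at most $1+2/\sqrt3$; see~\cite{Hu}. A convex lattice polygon of area at most $A$ has $O(A^{1/3})$ vertices, see~\cite{An}, and there are at most $\exp O(A^{1/3})$ such polygons up to affine unimodular equivalence; see~\cite{BaPa}.
\end{summary}

\begin{proposition}
\label{prop:threshold}
Let $X$ be a $1/k$-log canonical del Pezzo $\KK^*$-surface. If $X$ is toric, then $\rho(X)\le2k+O(1)$. If $X$ is not flat, then $\rho(X)\le\frac{37}{12}k+O(1)$.
\end{proposition}

\begin{lemma}
\label{lem:width}
Let $j\ge1$ and let $\Pi$ be a convex polygon with $0\in\Pi$ and $\Pi^\circ\cap k\ZZ^2\subseteq\{0\}$. Then $\Pi$ has area at most $100k^3/j$, or some primitive integral linear form $\varphi$ satisfies
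\begin{equation}
\label{eq:thin}
\varphi(\Pi)=[-t_0,t_1],\qquad 0\le t_0\le\min(j,t_1),\qquad t_0+t_1\le k+j .
\end{equation}
\end{lemma}

\begin{proof}
As $\Pi^\circ$ misses $(k,0)+2k\ZZ^2$, there is a primitive $\varphi$ such that the interval $\varphi(\Pi)$ has length $\omega\le5k$. Suppose that it contains a multiple of $k$ at distance at least $j/2$ from both ends. The slice of $\Pi$ over this value has lattice length at most $2k$. By concavity, all slices have length at most $4k\omega/j$, and the area bound follows. If there is no such multiple, then $\varphi$ or $-\varphi$ satisfies~\eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
By Summary~\ref{sum:classical}, we can fix an absolute $j$ such that a convex polygon of area at most $100k^3/j$ has at most $k+2$ integral vertices. A polygon with~\eqref{eq:thin} has at most $2(k+j+1)$ of them. This settles the toric case.

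Next we show that every $k$-hollow arm of height $h\ge2$ satisfies
\[
\chi+D\ \le\ \frac{37}{12}k+O(1).
\]
For $h\le k+j$, this follows from $D\le2k$ and Corollary~\ref{cor:arm}~(ii), whose bound is convex in $h$. Let $h>k+j$. Then $\chi\le n+1$ by~\eqref{eq:concave}. In the first case of Lemma~\ref{lem:width}, we have $n\le k+2$ and $D\le2k$. In the second case $\varphi\ne\pm l$, so $D\le k+j$, and $n\le2(k+j+1)$. Either way, $\chi+D\le3k+O(1)$.

Now use~\eqref{eq:rho}. Types (D) and~(E) are immediate. In type~(A), we have $\rho(X)<\chi_0+D+3$ by Corollary~\ref{cor:arm}~(iv), which suffices if $h_0\ge2$. If $h_0=1<h_1$, then $\rho(X)\le1+D+\chi_1$. If $h_0=h_1=1$, then $m=1$ and $\rho(X)\le2k+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Apply Proposition~\ref{prop:threshold} with $k=\lceil\alpha\rceil$. For suitable $\rho_0\ge0$, all surfaces in question are non-toric and flat. Put $K:=\lfloor2\alpha\rfloor$ and $j:=2K-\rho$, so that $j<K<\rho$. By Example~\ref{ex:flat}, we have to choose an unordered pair $t^\pm\le K$ with $t^++t^-=2K-i$, where $0\le i\le j$, and a partition of $2K-i$ into exactly $\rho$ parts. There are $\lfloor i/2\rfloor+1$ pairs. Subtracting one from each part leaves an arbitrary partition of $j-i$. With the partition function $p$, we obtain
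\[
\nu(\alpha,\rho)\ =\ \sum_{i=0}^j\bigl(\lfloor i/2\rfloor+1\bigr)\,p(j-i)\ =\ c_j .
\qedhere
\]
\end{proof}

\section{Constructing surfaces from chains}
\label{sec:constr}

This section shows that the constants in Proposition~\ref{prop:threshold} are optimal. The difficulty is to make the vertices primitive. We deal with small primes by congruences and with large ones by averaging. Fix an integer $z\ge2$ and let $M$ be the product of the primes $p\le z$.

\begin{definition}
A set of lattice points is \emph{$M$-primitive} if it misses $p\ZZ^2$ for all primes $p\le z$. It is \emph{admissible} if for every prime $p$ it misses some class of $\ZZ^2/p\ZZ^2$.
\end{definition}

The second notion is the usual one from sieve theory. It is invariant under translations and shears, and primitive chains are admissible. By the Chinese remainder theorem, every admissible set has an $M$-primitive translate.

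\begin{construction}
\label{constr:join}
We \emph{join} two non-empty $M$-primitive chains $C,C'$. Translate $C'$ by an element of $M\ZZ^2$ so that the edge from the last point of $C$ to the first point $(l',d')$ of $C'$ has length in $[1,M]$, and its slope exceeds the last slope of $C$ by a number in $(0,M]$. Then apply a map $(l,d)\mapsto(l,d+cM(l-l'))$ with $c\in\ZZ$ to $C'$ so that its first slope exceeds that of the new edge by a number in $(0,M]$. Conditions on non-existent edges are void. The union is an $M$-primitive chain. It has the jumps of $C$ and $C'$ and at most two new ones, each at most $M$.
\end{construction}

\begin{construction}
\label{constr:surface}
Let $k$ be large compared with $z$, and let $C^+,C^-$ be $M$-primitive chains with levels in $[2,k]$. We build an arm and then surfaces from them.

Let $C$ be one of the chains. Prolonging its first and last edge gives a convex function $g$ on $[0,k]$; if $|C|\le1$, take a constant function whose graph contains $C$. By a shear and a vertical translation, both by multiples of $M$, we achieve
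\[
-\frac{\beta_k(C)}k-M\ <\ g'(0)\ \le\ -\frac{\beta_k(C)}k,\qquad g(0)=-k-t,\quad t\ge3 .
\]
Then $g(k)\le g(0)$, so $g\le g(0)<0$ throughout. The number $t$ is free within a coset of $M\ZZ$. Let it run through its $\lceil\sqrt k\,\rceil$ smallest values. A prime $p>z$ divides the level of at most $k/p$ points of $C$, and it divides the second coordinate of a given point for a proportion of at most $1/p+1/\sqrt k$ of the values $t$. So for some $t=O(M\sqrt k)$, the number of non-primitive points of $C$ is at most
\[
\sum_{z<p\le k}\frac kp\Bigl(\frac1p+\frac1{\sqrt k}\Bigr)\ \le\ \frac{2k}z .
\]
Since $t\ge3$, placing $(0,-k)$ and $(1,\lfloor g(1)\rfloor+1)$ in front of $C$ gives again a chain. From it, \emph{delete} the non-primitive points of $C$.

Do this for $C^-$ and $C^+$ and reflect the second result. As both functions $g$ are negative on all of $[0,k]$, the points obtained are the vertices of an arm $Q$ over $[-k,k]$. It has height at most $k$, hence is $k$-hollow. Moreover, $l_1=l_n=1$ and
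\[
n\ =\ |C^+|+|C^-|+O\Bigl(\frac kz\Bigr),\qquad
w\ \le\ 2k+\frac{\beta_k(C^+)+\beta_k(C^-)}k+O\Bigl(\frac kz\Bigr).
\]
Given $1\le s\le4k-w$, add $s$ non-trivial arms of height one and total width $4k-w$. Take $m=0$ and shear one arm so that $m^+=2k$. Then $m^-=-2k$ and $\ell^\pm=2$, so $a=b=k$. By Summary~\ref{sum:data}, we get a $1/k$-log canonical del Pezzo surface of Picard number $n-1+s$, which is toric if and only if $s=1$. Its family determines $Q$ up to shears and $O(k)$ choices: one has to pick an orientation and an arm or, for $s=1$, an edge of the LDP-polygon.
\end{construction}

\begin{example}
\label{ex:patterns}
With $i$ running through $\ZZ_{\ge0}$, consider the infinite chains
\[
\begin{array}{lll}
C_1\colon & (2i+u,\ 3i^2-2i+3iu+v), & (u,v)=(0,0),(1,0),\\[2pt]
C_2\colon & (4i+u,\ 4i^2-2i+2iu+v), & (u,v)=(0,0),(1,0),(3,1),\\[2pt]
C_3\colon & (12i+u,\ 12i^2-4i+2iu+v), & (u,v)=(0,0),(1,0),(4,1),\\
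 & & \phantom{(u,v)={}}(6,2),(9,4),(10,5).
\end{array}
\]
Their slopes are $0,1$ modulo $3$ for $C_1$, then $0,\frac12,1$ modulo $2$ for $C_2$, and $0,\frac13,\frac12,\frac23,1,\frac32$ modulo $2$ for $C_3$. Per unit of length, they have on average $1,\frac34,\frac12$ points and total jump $\frac32,\frac12,\frac16$, respectively.

All three are admissible. Indeed, modulo a prime $p$ they occupy at most $2p$, $3p$, $6p$ of the $p^2$ classes. For the remaining primes one checks the following. The chain $C_1$ misses $(1,1)$ modulo $2$. The chain $C_2$ misses $(0,1)$ modulo $2$ and $(0,2)$ modulo $3$. The chain $C_3$ misses $(1,1)$ modulo $2$, $(2,0)$ modulo $3$ and $(0,2)$ modulo~$5$.

Join $M$-primitive translates of parts of $C_3,C_2,C_1$, in this order, of lengths $k/4$, $k/2$, $k/4$ up to $O(M)$. This gives an $M$-primitive chain $C_*$ with levels in $[2,k]$ and
\[
|C_*|=\frac34k+o(k),\qquad
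\frac{\beta_k(C_*)}{k^2}=\frac16\cdot\frac7{32}+\frac12\cdot\frac14+\frac32\cdot\frac1{32}+o(1)=\frac5{24}+o(1).
\]
\end{example}

\begin{proposition}
\label{prop:many}
If $k\to\infty$ and $\rho/k\to x\in(0,\frac{37}{12})$, then $\liminf\frac1k\log\nu(k,\rho)>0$.
\end{proposition}

\begin{proof}
Construction~\ref{constr:surface} with $C^\pm=C_*$ gives an arm with $n=\frac32k+O(k/z)$ and $4k-w\ge\frac{19}{12}k-O(k/z)$. Write $x=x_1+x_2$ with $0<x_1<\frac32$ and $0<x_2<\frac{19}{12}$, and fix a large $z$. Keeping $v_1$, $v_n$ and any $\lfloor x_1k\rfloor$ further outer vertices yields exponentially many $k$-hollow arms of width $w$, no two related by a shear. Complete each of them with $s=\rho-\lfloor x_1k\rfloor-1$ arms of height one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
The upper bound is in Proposition~\ref{prop:threshold}. For the lower one, take for $C^\pm$ a suitable translate of a part of $C_1$ of length $k-O(M)$. Then $\beta_k(C^\pm)=\frac34k^2+o(k^2)$. For large $z$, Construction~\ref{constr:surface} gives $w<4k$ and $n=2k+O(k/z)$. Choose $s=1$ and let $z$ grow.
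\end{proof}

\section{The growth of the number of families}
\label{sec:growth}

We prove Theorem~\ref{thm:growth} by comparing families with pairs of chains. The conditions in the following definition mimic the range of Picard numbers in Construction~\ref{constr:surface}. Implied constants in this section are absolute.

\begin{definition}
Let $J=[x,y]$ with $0\le x\le y$, and let $0<\varepsilon\le\frac12$. Denote by $Z(L,J,\varepsilon)$ the number of pairs of admissible chains $C^\pm$ of length at most $L$, each taken up to translations and shears, such that
\[
\frac{|C^+|+|C^-|}L\le x+\varepsilon,\qquad
\frac{|C^+|+|C^-|}L+2-\frac{\beta(C^+)+\beta(C^-)}{L^2}\ge y-\varepsilon .
\]
These conditions imply $\beta(C^\pm)\le(2+2\varepsilon)L^2\le3L^2$. We set
\[
H(J):=\inf_\varepsilon\,\limsup_{L\to\infty}\frac{\log Z(L,J,\varepsilon)}L,\qquad H(x):=H([x,x]).
\]
\end{definition}

The empty chains show $H([0,2])\ge0$. Deleting points from $C_*$ as in Construction~\ref{constr:surface}, with $z$ large, shows $H([\frac32,\frac{37}{12}])\ge0$. The next lemma shows that $H$ is bounded above.

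\begin{lemma}
\label{lem:few}
For $0<t\le1$, put $\eta(t):=3t\log(5/t)$. Up to translations and shears, there are at most $(L+2)e^{\eta(t)L}$ chains of length at most $L$ with $\beta\le3L^2$ and at most $tL$ edges.
\end{lemma}

\begin{proof}
Let the chain start at the origin with $0\le\mu_1<1$. Then it lies in $[0,L]\times[0,4L^2]$ and is determined by its set of edges, which are distinct and have non-negative coordinates. The number of such sets with $E\ge1$ elements is at most
\[
\frac1{E!}\binom LE\binom{4L^2+E}E\ \le\ \frac{(5L^3)^E}{E!^3}\ \le\ \Bigl(\frac{5L}E\Bigr)^{3E}\ \le\ e^{\eta(t)L}.
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:lower}
Let $J=\sum\theta_iJ_i$ be a convex combination of intervals with $H(J_i)\ge0$. If $k\to\infty$ and $\rho/k$ tends to an interior point of $J$, then the lower limits of $\frac1k\log\nu_\ntor(k,\rho)$ and of $\frac1k\log\nu_\tor(k)$ are at least $\sum\theta_iH(J_i)$.
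\end{proposition}

\begin{proof}
Fix a large $z$. Choose integers $L_i\ge4z^2M$ with $L_i\ge z^2\log L_i$ and
\[
\log Z(L_i,J_i,1/z)\ \ge\ (H(J_i)-1/z)L_i .
\]
For large $k$, consider all lists consisting of $\lfloor\theta_ik/L_i\rfloor$ pairs counted by $Z(L_i,J_i,1/z)$ for each $i$. The logarithm of the number of lists is at least $k\sum\theta_iH(J_i)-O(k/z)$. Each list has $R\le k/(4z^2M)$ members.

Given a list and a sign, we merge the $R$ chains $C$ of that sign into one chain $\tilde C$. Write $L$ for the number $L_i$ belonging to $C$. For $c=1,\ldots,z-1$, the $c$-th \emph{piece} of $C$ consists of the points whose level lies below the last level of $C$ by an amount in $(cL/z,(c+1)L/z]$. The remaining points form the \emph{tail}, which has at most $L/z$ edges and is discarded. Make the non-empty pieces $M$-primitive by translations, join them all in order of decreasing $c$, and translate by an element of $M\ZZ^2$ so that the last level lies in $(k-M,k]$.

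A point of a $c$-th piece now lies below level $k$ by at most
\[
c\Bigl(\frac kz+RM\Bigr)+M\ \le\ \Bigl(1+\frac1z\Bigr)\frac{ck}z .
\]
So $\tilde C$ has levels in $[2,k]$. A jump $\kappa$ of a $c$-th piece contributed at least $\kappa cL/z$ to $\beta(C)$, and the new jumps add up to at most $2MzR\le k/z$. Hence
\[
|\tilde C|=\sum_C|C|+O\Bigl(\frac kz\Bigr),\qquad
\frac{\beta_k(\tilde C)}k\le\sum_C\frac{\beta(C)}L+O\Bigl(\frac kz\Bigr)\le3k .
\]
Construction~\ref{constr:surface} turns $\tilde C^+,\tilde C^-$ into an arm $Q$ with
\[
n\le k\min J+O(k/z),\qquad n+4k-w\ge k\max J-O(k/z).
\]
As $z$ and $k$ are large, $s:=\rho-n+1$ satisfies $2\le s\le4k-w$. So $Q$ yields a non-toric family of Picard number $\rho$ and, taking $s=1$ instead, a toric one.

To recover the list from $Q$, it suffices to know the deleted points, the tails, and the cardinality and original position of each piece. The deleted points form two chains, each with at most $2k/z$ points and $\beta\le3k^2$. By Lemma~\ref{lem:few}, there are at most $k^{O(1)}e^{2\eta(2/z)k}$ possibilities for them, positions included. For each $C$, normalized as in the proof of that lemma, the other data allow $L^{O(z)}e^{\eta(1/z)L}$ possibilities. Thus at most $\exp O(\eta(2/z)k)$ lists lead to the same family. Letting $z\to\infty$ gives the assertion.
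\end{proof}

\begin{proposition}
\label{prop:upper}
If $k\to\infty$ and $\rho/k\to x\ge0$, then
\[
\limsup\tfrac1k\log\nu(k,\rho)\ \le\ \max(H(x),0).
\]
\end{proposition}

For the proof, fix an integer $j\ge1$ and let $k$ be large compared with $j$. Let $X$ be a $1/k$-log canonical del Pezzo $\KK^*$-surface. If $X$ is toric, let $\Pi$ be its LDP-polygon, $V$ the set of vertices of $\Pi$ and $s:=0$. Otherwise, with the numbering of Corollary~\ref{cor:types}, let $\Pi:=Q_0$, let $V$ be its set of outer vertices and $s$ the number of arms of height one among $Q_2,\ldots,Q_r$. Call $\Pi$ \emph{small} if its area is at most $100k^3/j$.

\begin{lemma}
\label{lem:reduce}
If $\Pi$ is not small, then $s\le2k+j+2$, and there are a primitive form $\varphi$ satisfying~\eqref{eq:thin} and a convex polygon $\Pi'\supseteq\Pi$ having $V$ among its vertices, such that the lattice length $U(t)$ of the slice $\Pi'\cap\{\varphi=t\}$ and its right derivative satisfy
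\[
U(0)\le2k,\qquad U'(0)\le2k+j+2-s .
\]
Moreover, if $X$ is non-toric with $h_0>8k$, then $D\ge1/2$, whether $\Pi$ is small or not.
\end{lemma}

\begin{proof}
Unless stated otherwise, $\Pi'=\Pi$. In the toric case, take $\varphi$ from Lemma~\ref{lem:width}. Some vertex has $\varphi\le-1$, so $U'(0)\le U(0)\le2k$ by concavity. If $X$ is non-toric with $h_0\le k+j$, take $\varphi=l$. Then $U'(0)=\tau_0\le D-s$, and $\tau_0>0$ as $\Pi$ is not small. From now on let $h_0>k+j$.

\emph{Type} (A). Here $2D\ge w_2\ge1$. Lemma~\ref{lem:width} gives $\varphi\ne\pm l$, so $D\le k+j$. After a reflection, $\varphi(0,1)>0$. Shear the arms $Q_1,\ldots,Q_r$ so that $g_i^-(1)=0$ for $i\ge2$. Let $\Pi'$ be the union of $Q_0$ and the image of $Q_1$ under $l\mapsto-l$. By Proposition~\ref{prop:budget}, $\Pi'$ is convex, and $(0,-b)$ is a vertex only if $b=1$. So all vertices except possibly $(0,a)$ are integral, and $\varphi$ takes the value $-1$ on $\Pi'$. Using~\eqref{eq:concave}, we obtain
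\[
U'(0)\le U(0)\le k+\min(k,h_1),\qquad s\le-\tau_0-\tau_1\le1+\frac{k+j}{h_1}.
\]
As $\min(k,h_1)+(k+j)/h_1\le k+j+1$, the claim follows.

\emph{Type} (D). For $i\ge1$, let $\mu_i$ be the quotient $d/l$ of a vertex of $Q_i$ of level $h_i$. The sum of the $\mu_i$ is an integer, and by shears we make it zero. By concavity,
\[
\xi_i\ :=\ g_i^+(1)-\mu_i-a(1-1/h_i)\ \ge\ 0 .
\]
Proposition~\ref{prop:budget} gives $\sigma_0^+\le-\sum\xi_i\le0$, the first inequality being an equality if $v^+$ is absent. Likewise $\sigma_0^-\ge0$. So $\Pi$ lies in the strip $-b\le d\le a$, and it is small if $h_0\le8k$.

Let $h_0>8k$. Then $\sigma_0^+\ge\tau_0>-1/4$, and $s=0$ because $w_1+w_2\ge D$. Suppose $a<1/2$, so that $v^+$ is absent. If $l_{i1}=2$, then $\xi_i$ is an integer. If $l_{i1}=1$, then $\xi_i\ge(1-a)/2>1/4$. Hence all $\xi_i$ vanish, $\sigma_0^+=0$ and $a=d_{01}\in\ZZ$, a contradiction. Thus $a\ge1/2$ and likewise $b\ge1/2$. After a reflection, $b\le a$. Take $\varphi=d$. Then $U(0)\le k$ and $U'(0)\le k/b\le2k$. The area of $\Pi$ is at most $4k^2+k^3/b$, so $b\le j$ if $\Pi$ is not small. This gives~\eqref{eq:thin}.
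\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose first that $\Pi$ is not small, and use the form $\varphi$ from Lemma~\ref{lem:reduce} as the level. Shear so that some point of $\Pi$ of level $t_1$ has second coordinate in $[0,t_1)$. By convexity, $t_0\le t_1$ and the bounds on $U$, all second coordinates on $\Pi$ are then $O(k^2)$. At most $2j+2$ points of $V$ have level at most zero. The others form, after reflecting the upper ones, two disjoint primitive chains $C^\pm$ of length at most $L:=k+j$, and~\eqref{eq:bend} gives
\begin{equation}
\label{eq:final}
\beta(C^+)+\beta(C^-)\ \le\ 2k+L(2k+j+2-s).
\end{equation}
The classes of $C^\pm$ up to translations and shears determine the affine unimodular class of $V$ up to $k^{O(j)}$ choices.

In all cases, we now know that $\Pi$ has area $O(k^3)$. We claim that
\[
\rho(X)\ =\ |V|+s+O(k^{2/3}),
\]
and that the affine unimodular class of $V$ determines the family up to $\exp O(k^{2/3})$ choices. In the toric case, one only has to pick the origin among $O(k^3)$ lattice points. In the non-toric case, the last assertion of Lemma~\ref{lem:reduce} gives $h_0=O(k^3)$. The arms $Q_1,Q_2$ have $\tau\le-1/2$ or height at most three, hence height at most $4k$ and area $O(k^2)$. The quotients $d/l$ of the outer vertices of an arm differ by at most $w\le4k$. So each arm has coordinates of size $k^{O(1)}$ after a shear, and the affine class of its set of outer vertices determines this set up to shears and $k^{O(1)}$ choices. Now Summary~\ref{sum:classical} takes care of $Q_1$ and $Q_2$. The arms $Q_3,\ldots,Q_r$ are given by a partition of a number at most $4k$, which allows $\exp O(\sqrt k)$ choices. Finally, since $-2k\le m^-\le m^+\le2k$, there are $O(k)$ choices for the remaining shear and for $v^\pm$. This proves the claim.

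By Summary~\ref{sum:classical}, small polygons account for $\exp O(k/j^{1/3})$ families. For the other families of Picard number $\rho$, the claim and~\eqref{eq:final} show that the pair $C^\pm$ is counted by $Z(L,[x,x],\varepsilon)$, for any fixed $\varepsilon$ and large $k$. Thus
\[
\nu(k,\rho)\ \le\ \exp O(k/j^{1/3})+e^{o(k)}Z(k+j,[x,x],\varepsilon).
\]
Let $k\to\infty$, then $\varepsilon\to0$ and $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $0<x<\frac{37}{12}$ and $\rho/k\to x$. Propositions~\ref{prop:many} and~\ref{prop:upper} give $H(x)>0$. One of the intervals $[0,2]$ and $[\frac32,\frac{37}{12}]$ contains $x$ in its interior; call it $I$. Let $x=\sum\theta_ix_i$ be a convex combination of points of $(0,\frac{37}{12})$. For $0<\theta<1$, the point $x$ is interior to $(1-\theta)\sum\theta_i[x_i,x_i]+\theta I$. With $\theta\to0$, Propositions~\ref{prop:lower} and~\ref{prop:upper} yield
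\[
\sum\theta_iH(x_i)\ \le\ \liminf\frac{\log\nu(k,\rho)}k\ \le\ \limsup\frac{\log\nu(k,\rho)}k\ \le\ H(x).
\]
This proves concavity, and the trivial combination proves convergence.

Finally, define $\gamma$ by $\log\gamma:=\sup\{H(x);\ 0\le x\le4\}$, a positive real number. By Theorem~\ref{thm:max}, we have $\nu(k)\le4k\max_\rho\nu(k,\rho)$. Proposition~\ref{prop:upper} and compactness of $[0,4]$ give $\limsup\nu(k)^{1/k}\le\gamma$. Conversely, let $H(x)\ge0$. Apply Proposition~\ref{prop:lower} to $(1-\theta)[x,x]+\theta[0,2]$ and let $\theta\to0$. It follows that the lower limits of $\nu_\tor(k)^{1/k}$ and $\nu_\ntor(k)^{1/k}$ are at least $e^{H(x)}$, and hence at least~$\gamma$.
\end{proof}

\end{document}
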